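\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{nota}{Notation and Convention}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\subjclass[2020]{Primary: 14M10, Secondary: 13H15, 14C17, 14J45}
\keywords{Multiplicity, complete intersection, symbolic power}
\title{Multiplicities of cycles at points of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth $n$-dimensional complete intersection of hypersurfaces of degrees $d_{1},\dots,d_{s}\leq d$, and set $\delta=\sum(d_{i}-1)$.
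We prove that an effective cycle of codimension $k$ and degree $m\deg X$ has multiplicity at most $d^{k}m$ at every point of $X$ if $n\geq (k+2)\delta+k$.
For divisors it suffices that $n\geq 2\delta+1$.
When all the degrees equal $d$, the constant is optimal for $k\leq s$, and the range for divisors is optimal up to an additive term $2d$.
As an application, we obtain a sharp Zariski--Nagata theorem for the cone over $X$.
\end{abstract}

\maketitle

\section*{Introduction}
All schemes are of finite type over $\C$.
Let $X=X_{d_{1},\dots,d_{s}}\subset \P^{N}$ be a smooth complete intersection of dimension $n=N-s$, where $d_{1}\geq\dots\geq d_{s}\geq 2$.
For an effective cycle $\alpha$ on $X$ of pure codimension $k$, set
\[
m(\alpha)=\frac{\deg\alpha}{\deg X}.
\]
How large can the multiplicity $e_{x}(\alpha)$ at a point $x\in X$ be, compared with $m(\alpha)$?
For $k=1$ this asks for the pseudo-effective threshold of the blow-up of $X$ at $x$.
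Estimates of this kind are basic in the theory of birational rigidity \cite{Puk3} and in K-stability \cite{AZ}.
Algebraically, the question asks for the best constant in the Zariski--Nagata theorem for the cone over $X$ (see \cite{Pol}).

B\'ezout's theorem gives
\[
e_{x}(\alpha)\leq d_{1}\cdots d_{s}\cdot m(\alpha).
\]
For $s=1$ nothing better is true, because a hyperplane section may be a cone.
For $s\geq 2$ the constant grows exponentially with $s$, even for divisors.
Much smaller constants are known in the following situations:
\begin{itemize}
\item $x$ is a general point of a subvariety of dimension at least $ks$.
Then $e_{x}(\alpha)\leq m(\alpha)$ for cycles rationally equivalent to a multiple of a linear section.
This is due to Pukhlikov \cite[Proposition 5]{Puk2} for $s=1$, to Cheltsov for $k=1$, and to Suzuki in general (see \cite[Proposition 2.1 and Remark 2.2]{Suz}).
\item $x$ is a general point of $X$, $k=1$ and $X$ is covered by lines.
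Then one can use free rational curves, following Nadel \cite{Nad} and Hwang \cite{Hw}.
\item The homogeneous components at $x$ of the equations of $X$ satisfy a regularity condition.
Then Pukhlikov's hypertangent divisors apply (see \cite{Puk1, Puk3}).
\end{itemize}
Each of these leaves out the special points of special complete intersections, and it is there that large multiplicities occur.

We treat every point of every smooth $X$ of sufficiently large dimension.
Set
\[
d=d_{1},\qquad \delta=\sum_{i=1}^{s}(d_{i}-1).
\]

\begin{thm}\label{main}
Let $k\geq 1$ and assume that $n\geq (k+2)\delta+k$.
Then
\[
e_{x}(\alpha)\leq d^{k}\cdot m(\alpha)
\]
for every point $x\in X$ and every effective cycle $\alpha$ on $X$ of pure codimension $k$.
\end{thm}

For divisors we can enlarge the range.

\begin{thm}\label{div}
Assume that $n\geq 2\delta+1$.
Then $e_{x}(G)\leq dm$ for every point $x\in X$ and every divisor $G\in|\O_{X}(m)|$.
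\end{thm}

The constant $d^{k}$ is attained if $d_{1}=\dots=d_{k}$, so the constant in Theorem \ref{div} is optimal for every multidegree (Example \ref{ex1}).
A condition on $n$ is necessary.
If all the degrees equal $d$, the conclusion of Theorem \ref{div} fails for some $X$ in each dimension $1\leq n\leq 2\delta-2d$ (Example \ref{ex2}).

We record two consequences.
The first answers the question completely for equal degrees in large dimension.

\begin{cor}\label{cor1}
Assume that $d_{1}=\dots=d_{s}=d$ and $n\geq (s+1)(\delta+1)$, and let $1\leq k\leq n$.
As $X$, $x$ and $\alpha\neq 0$ of codimension $k$ vary, the maximum of $e_{x}(\alpha)/m(\alpha)$ is $d^{\min\{k,s\}}$.
\end{cor}

Next let $(R,\m)$ be the local ring of the affine cone over $X$ at its vertex.
Its multiplicity is $e(R)=d_{1}\cdots d_{s}$.
Polstra \cite{Pol} proved Zariski--Nagata theorems for normal singularities, with constants governed by the multiplicity.
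For our cones the largest degree suffices.

\begin{cor}\label{cor2}
Let $\p\neq\m$ be a prime ideal of $R$.
\begin{enumerate}
\item If $n\geq 2\delta+1$, then $\p^{(dm+1)}\subset\m^{m+1}$ for every $m\geq 0$.
\item If $n\geq (k+2)\delta+k$, then for every prime $\q\subset\p$ of height $k\geq1$,
\[
e(R_{\p}/\q R_{\p})\leq d^{k}\cdot\frac{e(R/\q)}{e(R)}.
\]
\end{enumerate}
\end{cor}

Two parts of the question are not settled here.
We do not find the best constant when $n$ is below the stated ranges.
For $k\geq 2$ and $d_{k}<d_{1}$, we do not know whether $d^{k}$ can be lowered to $d_{1}\cdots d_{k}$.

In Section 1 we collect facts on multiplicities and equivariant cycle classes.
In Section 2 we attach a polynomial to a pair of subvarieties of $X$ and prove the key Proposition \ref{key}, which controls its coefficients and its values.
Section 3 shows that most lines through any given point have a normal bundle which is not too negative.
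Section 4 contains the proofs of the results above and the examples.

\begin{nota}
Varieties are integral, and points are closed.
We write $e_{p}(\gamma)$ for the Samuel multiplicity at $p$ of a pure-dimensional scheme or cycle $\gamma$; it is $0$ if $p$ is outside the support.
For intersection theory we refer to \cite{Ful}, and for its equivariant version to \cite{EG}.
We also use the following notation:
\begin{itemize}
\item $\P^{N}$ is the space of lines in $V=\C^{N+1}$, and $S^{*}\subset V\setminus\{0\}$ is the punctured affine cone over a closed subscheme $S\subset\P^{N}$;
\item $f_{1},\dots,f_{s}$ are the equations of $X$, $b_{i}=d_{i}-1$ and $b=d-1$, so that $\delta=\sum b_{i}\geq s$;
\item $J$ is the Jacobian matrix, with rows $J_{i}=\nabla f_{i}$;
\item $K$ is the vector bundle of rank $n+1$ on $X$ defined by
\[
0\to K\to V\otimes\O_{X}\xrightarrow{\ J\ }\bigoplus_{i=1}^{s}\O_{X}(b_{i})\to 0.
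\]
\end{itemize}
Thus $T_{X}$ is a quotient of $K(1)$.
The pull-back of $K$ to $X^{*}$, which we also denote by $K$, is the tangent bundle of $X^{*}$.
\end{nota}

\section{Preliminaries}

\subsection{Multiplicities}
The multiplicity of an effective pure-dimensional cycle is upper semicontinuous in the point, and it is multiplicative in products.
We need two further standard facts.

\begin{lem}\label{mult}
\begin{enumerate}
\item Let $\gamma$ be an effective pure-dimensional cycle.
Let $g_{1},\dots,g_{q}$ be regular functions near $p$ with $g_{l}\in\m_{p}^{a_{l}}$ and $a_{l}\geq 1$.
If their common zero locus meets the support of $\gamma$ in codimension $q$, then the intersection cycle has multiplicity at least $a_{1}\cdots a_{q}\cdot e_{p}(\gamma)$ at $p$.
\item Let $Y$ be a variety, $Y'\subset Y$ a closed subscheme and $C$ the normal cone of $Y'$ in $Y$.
Then $e_{p}(C)\geq e_{p}(Y)$ for every point $p$ of the zero section $Y'\subset C$.
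\end{enumerate}
\end{lem}

\begin{proof}
For $(1)$, embed a neighbourhood of $p$ in a smooth variety and apply \cite[Corollary 12.4]{Ful} $q$ times.

For $(2)$, let $M\to\A^{1}$ be the deformation to the normal cone.
Its fiber over $0$ is $C$, and the complement of this fiber is $Y\times(\A^{1}\setminus\{0\})$.
It contains the section $\{p\}\times\A^{1}$.
Hence $e_{p}(C)\geq e_{(p,0)}(M)\geq e_{p}(Y)$ by $(1)$ and semicontinuity.
\end{proof}

\subsection{Degree polynomials}
Let $T=\G_{m}^{2}$, and let $h,\xi$ be the standard basis of its character group.
We let $T$ act on $V$ so that linear forms have weight $h$.
Signs are chosen so that the divisor of a semi-invariant function has its weight as equivariant class.

Let $S\subset\P^{N}$ be a closed subscheme and $E$ a $T$-equivariant vector bundle on $S^{*}$.
Flat pull-back gives
\[
A^{T}_{*}(E)\cong A^{T}_{*}(S^{*})=A_{*}(S)[\xi],
\]
where $h$ acts as the hyperplane class.

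\begin{df}
Let $\gamma$ be a $T$-invariant pure-dimensional cycle on $E$, with class $\sum_{j}c_{j}\xi^{j}$.
The \emph{degree polynomial} of $\gamma$ is
\[
P_{\gamma}(t)=\sum_{j\geq 0}(\deg c_{j})\,t^{j}.
\]
\end{df}

Here $c_{j}$ has dimension $\dim\gamma-\operatorname{rank}E-1+j$.
The following properties are immediate from the compatibility of Gysin maps with pull-back and push-forward.
\begin{itemize}
\item[(P1)] $P_{\gamma}$ does not change if we enlarge $S$, pull $\gamma$ back to a direct sum $E\oplus E'$, or intersect $\gamma$ with an equivariant subbundle of $E$.
\item[(P2)] If $\dim c_{0}\geq q$, then intersecting $\gamma$ with $q$ forms on $V$ of degrees $a_{1},\dots,a_{q}$ multiplies $P_{\gamma}$ by $a_{1}\cdots a_{q}$.
\end{itemize}

\begin{lem}\label{bideg}
Let $\tau\geq 0$ be an integer, and let the coordinates of $\A^{k}$ have weight $\eta=\xi-\tau h$.
Let $\gamma$ be an effective $T$-invariant cycle on $(V\setminus\{0\})\times\A^{k}$ of pure dimension at least $k+1$.
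Then $P_{\gamma}(t+\tau)$ has non-negative coefficients, and $e_{p}(\gamma)\leq P_{\gamma}(1+\tau)$ for every point $p$.
\end{lem}

\begin{proof}
The closure $\overline{\gamma}$ in $V\times\A^{k}$ is invariant under separate scalings of the two factors.
Its equivariant class is its bidegree $Q(h,\eta)$.
This is a form with non-negative coefficients, of degree equal to the codimension of $\overline{\gamma}$ (see \cite[Chapter 8]{MS}).
Restriction to $(V\setminus\{0\})\times\A^{k}$ is reduction modulo $h^{N+1}$.
As the codimension is at most $N$, no term is lost, and $Q(1,t)=P_{\gamma}(t+\tau)$.

Finally, $Q(1,1)$ is the degree of the affine cone $\overline{\gamma}$, that is, its multiplicity at the origin.
By semicontinuity it bounds the multiplicity at every point.
\end{proof}

\section{The polynomial of a pair of subvarieties}

Let $Z\subset X$ be a subvariety of codimension $k$, where $0<2k<n$.
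Let $S\subset X$ be a subvariety of dimension at least $k$.
Embed $S^{*}\cap Z^{*}$ diagonally in $S^{*}\times Z^{*}$, and let $C$ be its normal cone.
The normal bundle of the diagonal of $X^{*}\times X^{*}$ is $K$, so
\[
C\subset K|_{S^{*}}\subset S^{*}\times V,\qquad \dim C=\dim S+n+2-k.
\]
Give the linear forms on the last factor $V$ the weight $\xi$.
The cone $C$ is invariant under scaling of the fibers and under simultaneous scaling of both factors.
Hence it is $T$-invariant, and we set
\[
P_{S,Z}(t)=P_{[C]}(t).
\]
In this case $\dim c_{j}=\dim S-k+j$, so $\deg P_{S,Z}\leq k$.

Restricting to the diagonal subgroup of $T$ sets $\xi=h$.
By the definition of the intersection product, the class of $C$ then becomes $S\cdot Z\in A_{*}(S)$.
Since $2k<n$, the Lefschetz hyperplane theorem shows that $Z$ has cohomology class $m(Z)h^{k}$.
Therefore
\begin{equation}\label{one}
P_{S,Z}(1)=m(Z)\deg S.
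\end{equation}

To obtain inequalities, we cut $S$ down to a locus on which $K(\tau)$ has $k$ general sections.
The following definition lists what is needed.

\begin{df}\label{system}
Let $\tau\geq 0$ and $c\geq 1$ be integers, and let $S_{0}\subset S$ be empty or a single point.
A \emph{polar system of type $(\tau,c)$} on $(S,S_{0})$ consists of a vector space $\Sigma$ of $V$-valued forms of degree $\tau$ on $V$, and linear maps
\[
g_{l}\colon\Sigma\to\Sym^{a_{l}}V^{\vee}\qquad(1\leq l\leq c,\ a_{l}\geq 1),
\]
with the following properties.
For $y\in S^{*}$, put $\Sigma_{y}=\{\sigma\in\Sigma\mid g_{l}(\sigma)(y)=0\text{ for all }l\}$.
\begin{enumerate}
\item[(a)] For $\sigma\in\Sigma$, the entries of $J\sigma$ lie in the ideal $(g_{1}(\sigma),\dots,g_{c}(\sigma))$.
\item[(b)] $\Sigma_{y}$ has codimension $c$ in $\Sigma$ if $y\notin S_{0}^{*}$, and $\Sigma_{y}=\Sigma$ if $y\in S_{0}^{*}$.
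\item[(c)] The evaluation map $\Sigma_{y}\to K_{y}$ is surjective for every $y\in S^{*}$.
\end{enumerate}
\end{df}

\begin{prop}\label{key}
Assume that $(S,S_{0})$ has a polar system of type $(\tau,c)$ and that $\dim S\geq k(c+1)$.
\begin{enumerate}
\item The polynomial $P_{S,Z}(t+\tau)$ has non-negative coefficients.
\item If $S_{0}=\{x\}$ and every form $g_{l}(\sigma)$ vanishes to order at least $a_{l}$ at $x$, then
\[
e_{x}(S)\,e_{x}(Z)\leq P_{S,Z}(1+\tau).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take a general $(\sigma_{1},\dots,\sigma_{k})\in\Sigma^{k}$, and set $A=(a_{1}\cdots a_{c})^{k}$.

\medskip
\emph{Step 1: cutting the base.}
Let $S'\subset S$ be the subscheme defined by the $kc$ forms $g_{l}(\sigma_{i})$.
By (b), their values at a point of $S^{*}\setminus S_{0}^{*}$ are independent linear functions on $\Sigma^{k}$.
Hence, over $S\setminus S_{0}$, any $q$ of these forms cut both $S^{*}$ and $C$ in codimension at least $q$.
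The part of $C$ over $S_{0}$ has dimension at most $n+2$, and $n+2\leq\dim C-kc$ by assumption.

So the forms cut $[C]$ properly, one after another.
The result is an effective $T$-invariant cycle $C'$ on $K|_{S'^{*}}$ of dimension $\dim C-kc$.
Since $\dim S-k\geq kc$, property (P2) gives $P_{C'}=A\cdot P_{S,Z}$.

\medskip
\emph{Step 2: cutting the fibers.}
By (a), each $\sigma_{i}$ is a section of $K$ on $S'^{*}$.
Let $w_{1},\dots,w_{k}$ be coordinates on $\A^{k}$, of weight $\xi-\tau h$.
Then
\[
E=\Bigl\{(y,v,w)\ \Big|\ v=\sum_{i=1}^{k}w_{i}\sigma_{i}(y)\Bigr\}\subset K|_{S'^{*}}\times\A^{k}
\]
is an equivariant subbundle of corank $n+1$, isomorphic to $S'^{*}\times\A^{k}$.
We claim that it meets $C'\times\A^{k}$ properly, that is, in dimension at most
\[
\rho=\dim C-kc+k-(n+1)=\dim S+1-kc.
\]
Note that $\rho\geq k+1$.
We divide the intersection into three parts.
\begin{itemize}
\item The part over $S_{0}$ has dimension at most $k+1\leq\rho$.
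\item The part where $w=0$ has dimension at most $\dim S'^{*}\leq\rho$.
\item Fix $(y,v)\in C$ with $y\notin S_{0}^{*}$, and $w\neq 0$.
By (b) and (c), the conditions $\sigma_{1},\dots,\sigma_{k}\in\Sigma_{y}$ and $\sum w_{i}\sigma_{i}(y)=v$ define an affine subspace of $\Sigma^{k}$ of codimension $kc+n+1$.
The triples $(y,v,w)$ form a family of dimension at most $\dim C+k$.
So the remaining part has dimension at most $\rho$ for general $\sigma_{i}$.
\end{itemize}
This proves the claim.

The intersection is therefore an effective $T$-invariant cycle $\gamma$ of dimension $\rho$ on $S'^{*}\times\A^{k}\subset(V\setminus\{0\})\times\A^{k}$.
By (P1), $P_{\gamma}=A\cdot P_{S,Z}$.
Now $(1)$ follows from Lemma \ref{bideg}.

\medskip
\emph{Step 3: multiplicities.}
In the situation of $(2)$, take $y\in S^{*}$ over $x$.
We may assume that $x\in Z$.
Lemma \ref{mult} $(2)$ gives
\[
e_{(y,0)}(C)\geq e_{(y,y)}(S^{*}\times Z^{*})=e_{x}(S)\,e_{x}(Z).
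\]
By Lemma \ref{mult} $(1)$, Step 1 multiplies the multiplicity by at least $A$.
Step 2 does not decrease it, since $E$ is locally defined by $n+1$ functions vanishing at $(y,0,0)$.
Hence, by Lemma \ref{bideg},
\[
A\cdot e_{x}(S)\,e_{x}(Z)\leq e_{(y,0)}(\gamma)\leq P_{\gamma}(1+\tau)=A\cdot P_{S,Z}(1+\tau).\qedhere
\]
\end{proof}

\begin{cor}\label{pos}
If $\dim S\geq k(s+1)$, then $P_{S,Z}(t)$ has non-negative coefficients.
In particular, for every $t\geq 1$,
\[
P_{S,Z}(t)\leq t^{k}\,m(Z)\deg S.
\]
\end{cor}

\begin{proof}
Take $S_{0}=\emptyset$, $\Sigma=V$ and $g_{i}(v)=J_{i}v$.
As $X$ is smooth, this is a polar system of type $(0,s)$, with $\Sigma_{y}=K_{y}$.
Apply Proposition \ref{key} $(1)$ and \eqref{one}.
\end{proof}

\begin{rem}
In the proof of Corollary \ref{pos}, the scheme $S'$ is the intersection of $S$ with $k$ general polar loci of $X$.
The use of these loci to bound multiplicities is due to Pukhlikov \cite{Puk2}, and to Suzuki \cite[Section 2]{Suz} for cycles on complete intersections.
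They combine them with residual intersections of cones.
Bidegrees of the normal cone to the diagonal are a classical tool in the theory of the St\"uckrad--Vogel cycle (see \cite{FOV}).
\end{rem}

\section{Lines through a point}

Fix $x\in X$.
Choose coordinates $(z,u)=(z,u_{1},\dots,u_{N})$ on $V$ with $x=[1:0]$.
For $u\neq 0$, let $\ell_{u}=\{[z:tu]\}$ be the line through $x$ in the direction $u$.
The lines through $x$ contained in $X$ form a closed subset $F\subset\P^{N-1}$.
It is defined by $\sum d_{i}$ equations, so
\begin{equation}\label{dimF}
\dim F\geq n-1-\delta.
\end{equation}

We call a line $\ell\in F$ \emph{good} if $K(b)|_{\ell}$ is globally generated, and \emph{bad} otherwise.

\begin{lem}\label{bad}
The bad lines form a closed subset of $F$ of dimension less than $\delta$.
\end{lem}

\begin{proof}
A line $\ell$ is bad if and only if $H^{1}(\ell,K(b-1))\neq 0$.
Equivalently, the map
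\[
J\colon V\otimes H^{0}(\O_{\ell}(b-1))\to\bigoplus_{i=1}^{s}H^{0}(\O_{\ell}(b-1+b_{i}))
\]
is not surjective.
Write $J_{i}(z,u)=\sum_{l=0}^{b_{i}}z^{b_{i}-l}J_{i,l}(u)$, where $J_{i,l}$ is a row of forms of degree $l$.
Then $\ell_{u}$ is bad if and only if the equations
\begin{equation}\label{lam}
\sum_{i=1}^{s}\sum_{l=0}^{b_{i}}\lambda_{i,a+l}\,J_{i,l}(u)=0\qquad(a=0,\dots,b-1)
\end{equation}
have a non-zero solution $(\lambda_{i,l})$, where $0\leq l\leq b-1+b_{i}$.

Consider the bundle of lines in $\bigoplus_{i,l}\O_{F}(-l)$, and let $\zeta$ be the dual of its tautological line bundle.
We regard $\lambda_{i,l}$ as a section of $\zeta\otimes\O_{F}(-l)$.
The equations \eqref{lam} are then homogeneous.
They define a projective scheme $I$, whose image in $F$ is the set of bad lines.
It remains to prove that $\dim I<\delta$.

The vectors $J_{i,0}=\nabla f_{i}(1,0)$ are linearly independent because $X$ is smooth at $x$.
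For $[u]\in F$, the vectors $J_{i,b_{i}}(u)=\nabla f_{i}(0,u)$ are linearly independent because $X$ is smooth at $[0:u]$.
This has two consequences.
\begin{enumerate}
\item[(i)] \emph{The sections $\lambda_{i,l}$ with $l\geq b$ have no common zero on $I$.}
At such a zero, the equations \eqref{lam} for $a=b-1,\dots,0$ successively give $\lambda_{i,a}=0$ for all $i$.
\item[(ii)] \emph{The sections $\lambda_{i,l}$ with $l<b_{i}$ have no common zero on $I$.}
At such a zero, the equations \eqref{lam} for $a=0,\dots,b-1$ successively give $\lambda_{i,a+b_{i}}=0$ for all $i$.
\end{enumerate}

Let $L$ be the restriction of $\zeta\otimes\O_{F}(-b)$ to $I$.
By (i), it is generated by the products of the $\lambda_{i,l}$, $l\geq b$, with forms of degree $l-b$ in $u$.
It is also relatively ample over $F$.
Hence $L\otimes\O_{F}(j)$ is ample for every $j\geq 1$.

For $l<b_{i}\leq b$, the section $\lambda_{i,l}$ belongs to the ample line bundle $L\otimes\O_{F}(b-l)$.
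There are $\delta$ such sections, and by (ii) they have no common zero.
Thus $\dim I<\delta$.
\end{proof}

\begin{lem}\label{good}
Let $S\subset X$ be the cone with vertex $x$ over a closed subvariety of $F$ which consists of good lines.
Then $(S,\{x\})$ has a polar system of type $(b,\delta)$ in which every $g_{l}(\sigma)$ is a form in $u$ alone.
In particular, $g_{l}(\sigma)$ vanishes at $x$ to order at least its degree.
\end{lem}

\begin{proof}
Let $\Sigma$ be the space of $V$-valued forms $\sigma$ of degree $b$ such that every $J_{i}\sigma$ vanishes to order at least $b+1$ at $x\in\P^{N}$.
For $\sigma\in\Sigma$ we can write
\[
J_{i}\sigma=\sum_{l=b+1}^{b+b_{i}}z^{b+b_{i}-l}\,g_{i,l}(\sigma)(u),
\]
where $g_{i,l}(\sigma)$ is a form of degree $l$ in $u$.
This defines $\delta$ linear maps $g_{i,l}$ satisfying Definition \ref{system} (a).

Let $\ell=\ell_{u}\subset S$, and let $\Sigma_{\ell}\subset V\otimes H^{0}(\O_{\ell}(b))$ be defined by the same vanishing condition on $\ell$.
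We claim that the restriction $\Sigma\to\Sigma_{\ell}$ is surjective.
Setting $z=1$ identifies the forms of degree $b$ on $\P^{N}$ and on $\ell$ with
\[
B=\O_{\P^{N},x}/\m_{x}^{b+1}\quad\text{and}\quad B_{\ell}=\O_{\ell,x}/\m_{x}^{b+1}\O_{\ell,x}
\]
respectively.
Then $\Sigma$ and $\Sigma_{\ell}$ are the kernels of $J\colon V\otimes B\to B^{s}$ and $J\colon V\otimes B_{\ell}\to B_{\ell}^{s}$.
The first map is a split surjection, since $J(x)$ has rank $s$.
Hence $\Sigma_{\ell}=\Sigma\otimes_{B}B_{\ell}$, and the claim follows.

As $\ell$ is good, $H^{1}(\ell,K(b))=0$.
So $J$ maps $\Sigma_{\ell}$ onto the $\delta$-dimensional space of sections of $\bigoplus\O_{\ell}(b+b_{i})$ which vanish to order at least $b+1$ at $x$.
The kernel is $H^{0}(\ell,K(b))$.
The numbers $g_{i,l}(\sigma)(u)$ are exactly the coefficients of $J\sigma|_{\ell}$.

It follows that, for $y$ over $\ell\setminus\{x\}$, the space $\Sigma_{y}$ has codimension $\delta$ and surjects onto $H^{0}(\ell,K(b))$.
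For $y$ over $x$ we have $\Sigma_{y}=\Sigma$.
This proves (b).
Since $H^{0}(\ell,K(b))$ generates $K(b)$ at every point of $\ell$, it also proves (c).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{div}}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may assume that $\alpha=[Z]$ for a subvariety $Z$.
The numerical assumption implies $2k<n$, and by \eqref{dimF} it gives
\[
\dim F\geq\delta+k(\delta+1)-1.
\]
By Lemma \ref{bad}, a general linear subspace of $\P^{N-1}$ of codimension $\delta$ contains no bad line.
So $F$ has a closed subvariety of dimension $k(\delta+1)-1$ which consists of good lines.
Let $S\subset X$ be the cone over it.
Then
\[
\dim S=k(\delta+1)\geq k(s+1),\qquad e_{x}(S)=\deg S.
\]
By Lemma \ref{good}, Proposition \ref{key} $(2)$ applies with $\tau=d-1$ and $c=\delta$.
Together with Corollary \ref{pos}, it yields
\[
e_{x}(Z)\deg S\leq P_{S,Z}(d)\leq d^{k}\,m(Z)\deg S.\qedhere
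\]
\end{proof}

For a divisor, a single good line is enough.
The last part of the next proof is the usual argument with the normal bundle of a rational curve, as in \cite{Nad, Hw}, applied to a line which need not be free.

\begin{proof}[Proof of Theorem \ref{div}]
By \eqref{dimF}, $F$ has a component of dimension at least $\delta$.
Its general member is good by Lemma \ref{bad}.
The cone $S$ over this component has dimension at least $\delta+1>s$.

We use the case $k=1$ of \cite[Proposition 2.1]{Suz}: on a smooth complete intersection of $s$ hypersurfaces, a member of $|\O_{X}(m)|$ has multiplicity at most $m$ at a general point of any subvariety of dimension at least $s$.
So there is a good line $\ell$ through $x$ along which $G$ has multiplicity $\mu\leq m$.

The normal bundle $N_{\ell}$ of $\ell$ in $X$ is a quotient of $K(1)|_{\ell}$, so $N_{\ell}(d-2)$ is globally generated.
Hence $\Sym^{\mu}N_{\ell}^{\vee}\otimes\O_{\ell}(m)$ is a direct sum of line bundles of degree at most $m+\mu(d-2)$.
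The leading term of the equation of $G$ along $\ell$ is a non-zero section of this bundle.
It vanishes at $x$ to order at least $e_{x}(G)-\mu$.
Therefore
\[
e_{x}(G)\leq m+(d-1)\mu\leq dm.\qedhere
\]
\end{proof}

We now show that the constants cannot be improved.

\begin{ex}\label{ex1}
Let $f_{i}=z^{d_{i}-1}u_{i}+p_{i}(u)$, where $p_{i}$ is a general form of degree $d_{i}$.
The complete intersection $X$ is smooth at $x=[1:0]$, and smooth elsewhere by Bertini's theorem.
For $k\leq n$, let $\alpha$ be the section of $X$ by $u_{1}=\dots=u_{k}=0$.
It has codimension $k$, and $m(\alpha)=1$.
On this linear space, $f_{i}$ vanishes at $x$ to order $d_{i}$ for every $i\leq\min\{k,s\}$.
So Lemma \ref{mult} $(1)$ gives
\[
e_{x}(\alpha)\geq d_{1}\cdots d_{\min\{k,s\}}.
\]
\end{ex}

\begin{ex}\label{ex2}
Let all the degrees equal $d$, and let $1\leq n\leq 2\delta-2d$.
Put $c=(s-1)(d-1)$, so that $n\leq 2c-2$.
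For $2\leq i\leq s$ and $1\leq l\leq d$, take general forms $q_{i,l}(u)$ of degree $l$, and set
\[
f_{i,j}=\sum_{l=1}^{j}z^{j-l}q_{i,l},\qquad f_{i}=f_{i,d}.
\]
The variety $Y=\{f_{2}=\dots=f_{s}=0\}$ is smooth of dimension $n+1$ and contains $x=[1:0]$.
The $c$ forms $f_{i,j}$ with $j<d$ cut out in $Y$ the cone $W=\{q_{i,l}=0\text{ for all }i,l\}$.
Away from $x$, this cone is empty or smooth of dimension $n+1-c<c$.
Consider the linear system on $Y$ of the forms
\[
f_{1}=a_{0}z^{d-1}u_{1}+\sum_{i=2}^{s}\sum_{j=1}^{d-1}a_{i,j}(u)f_{i,j},\qquad a_{0}\in\C,\quad\deg a_{i,j}=d-j.
\]

We check that its general member $X$ is smooth.
This holds at $x$ because $a_{0}\neq 0$, and outside $W$ by Bertini's theorem.
At a point of $W\setminus\{x\}$, the differentials of the $c$ forms $f_{i,j}$ on $Y$ are independent.
So being singular there imposes at least $c$ linear conditions, and $c>\dim(W\setminus\{x\})$.

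On $X\cap\{z=1\}$ we have $f_{i,j}=-\sum_{l>j}q_{i,l}\in\m_{x}^{j+1}$.
The equation $f_{1}=0$ then gives $u_{1}\in\m_{x}^{d+1}$.
Thus $X$ has a hyperplane section of multiplicity at least $d+1$ at $x$.
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor1}]
The upper bound follows from Theorem \ref{main} for $k\leq s-1$, and from B\'ezout's theorem for $k\geq s$.
It is attained in Example \ref{ex1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The blow-up of the cone at its vertex is smooth, and its exceptional divisor is $X$.
Since $\p\neq\m$, the strict transform of $\Spec R/\p$ contains a point $x\in X$.

For $(1)$, let $g\in\m^{a}\setminus\m^{a+1}$, and let $\widetilde{G}$ be the strict transform of its divisor.
Then $\widetilde{G}|_{X}\in|\O_{X}(a)|$.
By semicontinuity, Lemma \ref{mult} $(1)$ and Theorem \ref{div}, the order of $g$ in the regular local ring $R_{\p}$ is at most
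\[
e_{x}(\widetilde{G})\leq e_{x}(\widetilde{G}|_{X})\leq da.
\]
If $g\in\p^{(dm+1)}$, this forces $a\geq m+1$.

For $(2)$, let $\widetilde{Z}$ be the strict transform of $\Spec R/\q$.
Then $\alpha=\widetilde{Z}\cdot X$ is an effective cycle on $X$ of codimension $k$ and degree $e(R/\q)$.
In the same way, Theorem \ref{main} gives
\[
e(R_{\p}/\q R_{\p})\leq e_{x}(\widetilde{Z})\leq e_{x}(\alpha)\leq d^{k}\cdot\frac{e(R/\q)}{e(R)}.\qedhere
\]
\end{proof}

\end{document}
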